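\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}

\newtheorem{THE}{Theorem}
\newtheorem{LEM}[THE]{Lemma}

\newcommand{\Gasp}{\textnormal{\textsc{Gasp}}}
\newcommand{\sGasp}{\textnormal{\textsc{sGasp}}}
\newcommand{\gGasp}{\textnormal{g\textsc{Gasp}}}
\newcommand{\SMPSS}{\textnormal{\textsc{SMPSS}}}
\newcommand{\Wone}{\textnormal{\textsf{W[1]}}}
\newcommand{\XP}{\textnormal{\textsf{XP}}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\void}{a_\emptyset}
\newcommand{\stay}{\operatorname{stay}}
\newcommand{\join}{\operatorname{join}}

\title{Short Proofs for Group Activity Selection with Few Agent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Group Activity Selection Problem (GASP) asks for a Nash stable assignment of agents to activities, where agents care both about their activity and about its number of participants. Ganian, Ordyniak and Rahul classified the complexity of GASP and its variants sGASP and gGASP with respect to the number of agent types, by means of two algorithms and three lower bounds.

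We give short proofs of all five results, using no outside fact except the W[1]-hardness of Clique. Each algorithm becomes a single recurrence, and the fixed-parameter algorithm becomes single-exponential. The lower bound for sGASP, originally based on Sidon sequences and a layered system of weights, follows from comparing two four-digit numbers. The lower bounds for GASP and gGASP follow from one and the same construction.
\end{abstract}

\section{Introduction}

This paper concerns the \textsc{Group Activity Selection Problem} (\Gasp)~\cite{DEKLSW} and two of its variants. In \Gasp, each agent ranks the pairs consisting of an activity and a group size. The goal is an assignment in which nobody gains by switching to another activity or by dropping out. In the simple variant \sGasp, an agent only approves or disapproves of each pair. In the graph variant \gGasp~\cite{IPE}, the participants of each activity must be connected in a given network. Agents with equal preferences have the same \emph{type}. Throughout, $n$, $a$ and $t$ are the numbers of agents, activities and types.

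\paragraph{Related Work.}
All three problems are \NP-complete~\cite{DEKLSW,IPE}. Moreover, \sGasp\ is \Wone-hard for the parameter $a$~\cite{EGO}, and \gGasp\ is \NP-hard for constant $t+a$~\cite{GRSZ}. The remaining cases for the parameters $t$ and $t+a$ were settled by Ganian, Ordyniak and Rahul~\cite{GOR}. Their main result is a classification consisting of Results~1--5 below. Our comparisons refer to the arXiv version of their paper.

Several other works are close to the individual results. Gutin et al.~\cite{GKSSY} solve a bipartite factor problem by cancelling cycles, guessing a forest and eliminating its leaves, which is also the plan behind Result~1 in~\cite{GOR}. Ganian et al.~\cite{GHKSS} obtain an analogue of Result~3 for hedonic diversity games. They guess the worst and second-worst coalition of each kind of agent and then run a dynamic program. Sidon-type weights, which underlie the original proof of Result~2, also appear in later hardness proofs for multidimensional \textsc{Subset Sum}~\cite{DJOO,Jacobsen}. Result~2 can alternatively be deduced from the \Wone-hardness of \textsc{Unary Bin Packing}~\cite{JKMS}. That would only move the difficulty into the cited theorem, so we start from \textsc{Clique}.

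\paragraph{Our Results.}
We reprove the whole classification of~\cite{GOR}, with running times at least as good as the original ones.

\begin{itemize}
\item[\textbf{Result 1.}] \textbf{\sGasp\ has a fixed-parameter algorithm for the parameter $t+a$.}
\end{itemize}
From~\cite{GOR} we keep the guess of which types have unassigned agents. We also keep the classical fact that cycles can be cancelled in a transportation plan. The enumeration of forests and the two nested \textsc{Subset Sum} routines are replaced by one merging rule over subsets, in the spirit of Dreyfus and Wagner~\cite{DW}. This lowers the dependence on the parameters from $2^{t(a+1)}$ to $2^{\bigoh(t+a)}$.

\begin{itemize}
\item[\textbf{Result 2.}] \textbf{For the parameter $t$ alone, \sGasp\ is \Wone-hard.}
\end{itemize}
As in~\cite{GOR}, we pass through a restricted multidimensional \textsc{Subset Sum} problem, \SMPSS, whose hardness is the most involved step there. We arrange the choices of a clique on a torus, following Marx's \textsc{Grid Tiling}~\cite{Marx,Cygan}. Each cell then exchanges just four numbers with its neighbours, and these fit into one integer of polynomial size as its digits. (A two-digit encoding of edges occurs in~\cite{GKSSY}.) Correctness is the uniqueness of base-$q$ expansions.

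\begin{itemize}
\item[\textbf{Result 3.}] \textbf{\Gasp\ has an \XP\ algorithm for the parameter $t$.}
\end{itemize}
Stability is a condition on pairs of activities, and it can be checked in one sweep with a running minimum and a running maximum per type. No alternatives are guessed, and there is no reduction to \sGasp\ or to \textsc{Subset Sum}.

\begin{itemize}
\item[\textbf{Result 4.}] \textbf{For the parameter $t+a$, \Gasp\ is \Wone-hard.}
\item[\textbf{Result 5.}] \textbf{So is \gGasp, even if the network's vertex cover number is added to the parameter.}
\end{itemize}
We borrow from~\cite{GOR} the ideas of encoding choices by group sizes of a fixed parity and of letting single agents compare two sizes. On the torus each such agent only has to enforce one inequality, since inequalities around a cycle are equalities. The proof uses the deviations of only boundedly many agents, and linking these to everybody gives Result~5 from the same instance. Table~\ref{tab} summarizes the changes.

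\begin{table}[ht]
\centering\small
\begin{tabular}{c p{0.46\textwidth} p{0.36\textwidth}}
\toprule
Result & Proof in~\cite{GOR} & Proof here\\
\midrule
1 & preprocessing, compression, enumeration of forests, two \textsc{Subset Sum} algorithms & cycle cancelling, one merging rule\\
2 & Sidon sequences, weights of five magnitudes & uniqueness of four digits\\
3 & guessed minimal alternatives, two reductions, a \textsc{Subset Sum} algorithm & one sweep over the activities\\
4, 5 & two reductions with separate analyses & one reduction\\
\bottomrule
\end{tabular}
\caption{The ingredients of the original proofs and of the new ones.}
\label{tab}
\end{table}

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:ss} treats the torus and \SMPSS. Results~1--5 are proved in Sections~\ref{sec:r1}--\ref{sec:r5}, in this order.

\section{Preliminaries}\label{sec:prelim}

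Let $[i]=\{1,\dots,i\}$ and $[i]_0=\{0,\dots,i\}$. The sum of the entries of a vector $\bar x$ is $|\bar x|$. Inequalities, minima and maxima of vectors are taken componentwise.

\subsection{Parameterized Complexity}

We use the standard notions from~\cite{Cygan}. Our reductions run in polynomial time and rest on the following theorem of Downey and Fellows~\cite{DF}: \textsc{Clique}, the problem of deciding whether a simple graph has $k$ pairwise adjacent vertices, is \Wone-hard for the parameter $k$.

\subsection{Group Activity Selection}

An instance has $n\ge1$ agents and a set $A$ of $a\ge1$ activities. We let $A^*=A\cup\{\void\}$, where $\void$ stands for being unassigned. The set of types is $T$, and there are $n_\tau$ agents of type $\tau$. The preferences of a type are a weak order on the \emph{alternatives} $(A\times[n])\cup\{\void\}$. We represent this order by a table of integer utilities $u_\tau(b,s)$, normalized so that $u_\tau(\void,s)=0$ for all $s$. An alternative is \emph{accepted} if its utility is nonnegative.

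An \emph{assignment} maps the agents to $A^*$. The \emph{size} $s_b$ of $b\in A^*$ is the number of agents mapped to $b$. The assignment is \emph{individually rational} if every agent accepts its own alternative. An agent of type $\tau$ at $b\in A^*$ has a \emph{deviation} to $c\in A\setminus\{b\}$ if $u_\tau(c,s_c+1)>u_\tau(b,s_b)$. The assignment is \emph{stable} if it is individually rational and nobody has a deviation. Equivalently,
\begin{equation}\label{eq:stable}
u_\tau(b,s_b)\ \ge\ u_\tau(c,s_c+1)\quad\text{whenever $b,c\in A^*$ are distinct and $b$ has an agent of type $\tau$.}
\end{equation}

\Gasp\ asks whether a stable assignment exists. \sGasp\ is the special case in which every alternative other than $\void$ has utility $1$ (it is \emph{approved}) or $-1$. In that case an assignment is stable exactly if each assigned agent approves its alternative and no unassigned agent approves any $(b,s_b+1)$.

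In \gGasp\ we are also given a graph on the agents, the \emph{network}. The participants of each nonempty activity in $A$ must induce a connected subgraph, and a deviation counts only if the group being joined is connected after the move. In particular, one may deviate to an empty activity, as in the proofs of~\cite{GOR}; otherwise leaving everybody unassigned would always be stable.

In our reductions, unlisted alternatives other than $\void$ have utility $-1$, and sizes above $n$ are ignored. Both reductions use the following pair of agents, adapted from~\cite{GOR}. Given $B\subseteq A$, the \emph{loner} has utility $1$ for each $(b,1)$ with $b\in B$. The \emph{stalker} has utility $1$ for each $(b,2)$ with $b\in A$.

\begin{LEM}\label{lem:pair}
Suppose that no agent but the stalker accepts an activity of $A$ at size $2$. Consider an individually rational assignment in which neither the loner nor the stalker has a deviation. Then both are unassigned, no activity in $A$ has size $1$ or $2$, and no activity in $B$ is empty.
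\end{LEM}
\begin{proof}
An activity of size $2$ needs two agents who accept it. So there is none, and the stalker is unassigned. An activity of size $1$ would attract the stalker. So there is none, and the loner is unassigned. An empty activity in $B$ would attract the loner.
\end{proof}

\section{Tilings and Subset Sum}\label{sec:ss}

\subsection{Tilings of the Torus}\label{sec:torus}

Let $(G,k)$ be an instance of \textsc{Clique} with $V(G)=[q-1]_0$ and $k,q\ge2$. We call the elements of $C=\mathbb Z_k\times\mathbb Z_k$ \emph{cells}, and put $\delta_1=(0,1)$ and $\delta_2=(1,0)$. For a cell $c=(i,j)$ let
\[
D_c=\begin{cases}\{(v,v): v\in V(G)\}&\text{if } i=j,\\ \{(v,w): vw\in E(G)\}&\text{if } i\ne j.\end{cases}
\]
A \emph{tiling} is a choice of one pair $p_c\in D_c$ per cell such that $p_c[h]=p_{c+\delta_h}[h]$ for all $c\in C$ and $h\in\{1,2\}$. The next lemma is the usual reduction to \textsc{Grid Tiling}, with cyclic indices.

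\begin{LEM}\label{lem:tiling}
$G$ has a clique of size $k$ if and only if there is a tiling.
\end{LEM}
\begin{proof}
The equations say that $p_{(i,j)}=(v_i,w_j)$ for some vertices $v_i,w_j$. The diagonal cells then require $v_i=w_i$, and the other cells require $v_iv_j\in E(G)$ for $i\neq j$.
\end{proof}

\subsection{Simple Multidimensional Partitioned Subset Sum}

Following~\cite{GOR}, call a set of vectors \emph{simple} if each of them has exactly one nonzero entry and these entries are pairwise different.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{Simple Multidimensional Partitioned Subset Sum} (\SMPSS)\\[4pt]
\begin{tabular}{l p{0.78\textwidth}}
Input: & A target $\bar z\in\mathbb N_0^d$ and simple sets $P_1,\dots,P_m\subseteq\mathbb N_0^d$.\\
Parameter: & $d$.\\
Question: & Can one pick a vector from each $P_j$ so that the picked vectors sum to $\bar z$?
\end{tabular}
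\end{minipage}}
\end{center}

\begin{THE}\label{thm:smpss}
\SMPSS\ is \Wone-hard, even when all numbers are written in unary.
\end{THE}
\begin{proof}
Take $(G,k)$ as in Section~\ref{sec:torus}. By the uniqueness of base-$q$ expansions,
\[
f(x,x',y,y')=x+q(q-1-x')+q^2y+q^3(q-1-y')
\]
is a bijection from $[q-1]_0^4$ to $[q^4-1]_0$. We use one coordinate per cell, so $d=k^2$, and write $\bar e_c$ for the unit vectors. Every entry of the target is $q^4$. For each cell $c$ we create
\begin{itemize}
\item $q-1$ \emph{row sets}, each equal to $\{\bar e_c,\ q\,\bar e_{c+\delta_1}\}$;
\item $q-1$ \emph{column sets}, each equal to $\{q^2\bar e_c,\ q^3\bar e_{c+\delta_2}\}$;
\item one \emph{selector} $\{(q^4-f(v,v,w,w))\,\bar e_c : (v,w)\in D_c\}$.
\end{itemize}
These sets are simple, and all numbers are at most $q^4$.\footnote{If the sets are required to be pairwise different, add to the $j$-th set a vector with nonzero entry $q^4+j$. No solution can use it.}

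Pick one vector from each set. Let $x_c$ and $y_c$ count the row sets and the column sets of $c$, respectively, from which the first vector is picked. Let $(v_c,w_c)\in D_c$ be the pair picked in the selector of $c$. Coordinate $c$ of the sum is
\[
f(x_c,\,x_{c-\delta_1},\,y_c,\,y_{c-\delta_2})+q^4-f(v_c,v_c,w_c,w_c).
\]
As $f$ is injective, the target is met if and only if
\[
x_c=x_{c-\delta_1}=v_c\quad\text{and}\quad y_c=y_{c-\delta_2}=w_c\qquad\text{for all } c\in C.
\]
These equations make the pairs $(v_c,w_c)$ a tiling. Conversely, any tiling $(v_c,w_c)_{c\in C}$ satisfies them with $x_c=v_c$ and $y_c=w_c$. Now apply Lemma~\ref{lem:tiling}.
\end{proof}

\section{Result 1: Fixed-Parameter Tractability of \sGasp}\label{sec:r1}

The first bound below is single-exponential. The second implies the bound $\bigoh(2^{t(a+1)}(n+a)^2n^2)$ of~\cite{GOR} for all values of $t$ and $a$.

\begin{THE}\label{thm:fpt}
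\sGasp\ can be solved in time $\bigoh(2^t\,3^{t+a}(t+a)^2n^4)$, and also in time $\bigoh(2^{t(a+1)}n^4)$.
\end{THE}

Let $K$ be the complete bipartite graph with sides $T$ and $A$, and let $V=T\cup A$. We describe an assignment by a \emph{weighting} $x\colon E(K)\to\mathbb N_0$, where $x_{\tau b}$ counts the agents of type $\tau$ at $b$. The \emph{load} $\ell_v$ of a vertex $v$ is the total weight of its edges. Given a set $R\subseteq T$ of types that may have unassigned agents, the allowed loads are
\[
L(\tau)=\begin{cases}[n_\tau]_0&\text{if }\tau\in R,\\ \{n_\tau\}&\text{if }\tau\in T\setminus R,\end{cases}
\qquad
L(b)=\{s\in[n]_0:\text{no type in $R$ approves }(b,s+1)\}.
\]
Two pairs in $V\times[n]_0$ \emph{match} if, in some order, they are $(\tau,\ell)$ and $(b,s)$ with $\tau$ approving $(b,s)$. A weighting is \emph{feasible} if $\ell_v\in L(v)$ for all $v$, and $(v,\ell_v)$ matches $(w,\ell_w)$ whenever $x_{vw}>0$. A feasible weighting describes a stable assignment. Conversely, a stable assignment gives a feasible weighting when $R$ is the set of types with an unassigned agent.

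Fix $R$. The algorithm derives \emph{records} $(U,v,\ell,r)$ with $v\in U\subseteq V$ and $0\le r\le\ell\le n$. Informally, all vertices of $U$ other than $v$ are finished, while $v$ aims for load $\ell$ and is still $r$ short.
\begin{description}
\item[Start.] For $v\in V$ and $\ell\in L(v)$, derive $(\{v\},v,\ell,\ell)$.
\item[Merge.] From $(U,v,\ell,r)$ and $(U',v',\ell',r')$ with $U\cap U'=\emptyset$ and $r'\le r$, derive $(U\cup U',v,\ell,r-r')$, provided that $r'=0$ or $(v,\ell)$ matches $(v',\ell')$.
\end{description}

\begin{LEM}\label{lem:merge}
There is a feasible weighting if and only if some record $(V,v,\ell,0)$ can be derived.
\end{LEM}
\begin{proof}
A derivation of $(V,v,\ell,0)$ uses Start exactly once for each vertex $w$, which fixes a number $\ell_w\in L(w)$. At each Merge with $r'>0$, put weight $r'$ on the edge $vv'$; its ends match. By induction, the weights placed while deriving $(U,v,\ell_v,r)$ lie inside $U$, give load $\ell_v-r$ to $v$, and give load $\ell_w$ to every other $w\in U$. So the final weighting is feasible.

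Conversely, take a feasible weighting $x$ with the fewest positive edges, and let $\ell_v$ be its loads. Suppose that the positive edges contain a cycle, which is even as $K$ is bipartite. Starting at a lightest edge of the cycle, alternately subtract and add the weight of that edge along the cycle. This preserves all loads, creates no positive edge and removes one, a contradiction. Hence some spanning tree $F$ of $K$ contains all positive edges.

Give each vertex $v$ the record $(\{v\},v,\ell_v,\ell_v)$. While $F$ has an edge, delete a leaf $v'$ and merge its record into that of its neighbour $v$. Throughout, the sets in the records partition $V$, and the last entry of each record is the total weight of the remaining edges at its vertex. Thus $r'=x_{vv'}\le r$ at each step, and feasibility supplies the match when $r'>0$. The last vertex has a record $(V,v,\ell_v,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
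For each of the $2^t$ sets $R$, compute all derivable records in order of increasing $|U|$ and apply Lemma~\ref{lem:merge}. There are $3^{t+a}$ pairs of disjoint sets $U,U'$, and each gives at most $(t+a)^2(n+1)^4$ pairs of records. This proves the first bound.

If $t,a\ge2$, then $ta\ge2(t+a)-4$. So $3^{t+a}(t+a)^2=\bigoh(4^{t+a})=\bigoh(2^{ta})$, and the second bound follows. Otherwise $K$ is a star with $ta$ edges, and in the proof of Lemma~\ref{lem:merge} we may merge its leaves into the centre in a fixed order. Then only $ta$ choices of $(U,v,U',v')$ are needed, and the time is $\bigoh(2^t\,ta\,n^4)$.
\end{proof}

\section{Result 2: Lower Bound for \sGasp}\label{sec:r2}

As in~\cite{GOR}, the coordinates of an \SMPSS\ instance become types and its sets become activities.

\begin{THE}
\sGasp\ is \Wone-hard for the parameter $t$.
\end{THE}
\begin{proof}
Let $(\bar z,P_1,\dots,P_m)$ be a unary instance of \SMPSS\ of dimension $d$. Create activities $b_0,b_1,\dots,b_m$. For each $i\in[d]$ create $3\bar z[i]$ agents, the \emph{$i$-agents}. They approve $(b_0,1)$, and they approve $(b_j,3\bar p[i])$ for all $j\in[m]$ and $\bar p\in P_j$ with $\bar p[i]>0$. Add the loner and the stalker with $B=\{b_1,\dots,b_m\}$. There are at most $d+2$ types.

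Given a solution $\bar p_1,\dots,\bar p_m$, send $3\bar p_j[i]$ of the $i$-agents to $b_j$ for all $i$ and $j$. This is individually rational and leaves only the loner and the stalker unassigned. They have no deviation, since $b_0$ is empty and all other activities have size at least $3$.

Conversely, take a stable assignment. By Lemma~\ref{lem:pair}, the loner and the stalker are unassigned and $b_1,\dots,b_m$ are nonempty. The same lemma shows that $b_0$ is empty, as it is approved only at sizes $1$ and $2$. An unassigned $i$-agent would deviate to $b_0$, so all $i$-agents are in $b_1,\dots,b_m$. The size of $b_j$ is three times the nonzero entry of some $\bar p_j\in P_j$. Since $P_j$ is simple, only the agents of that entry's coordinate approve this size. Hence $b_j$ contains exactly $3\bar p_j[i]$ of the $i$-agents for every $i$, and $\sum_j\bar p_j=\bar z$. The claim follows from Theorem~\ref{thm:smpss}.
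\end{proof}

\section{Result 3: \XP\ Algorithms for \sGasp\ and \Gasp}\label{sec:r3}

\begin{THE}\label{thm:xp}
\Gasp\ can be solved in time $(an)^{\bigoh(t)}$, and \sGasp\ in time $a\cdot n^{\bigoh(t)}$.
\end{THE}
\begin{proof}
Let $\bar n=(n_\tau)_{\tau\in T}$. A \emph{group} for $b\in A^*$ is a pair $g=(b,\bar x)$ with an integer vector $\bar 0\le\bar x\le\bar n$. Define two vectors indexed by $T$:
\[
\stay(g)[\tau]=\begin{cases}u_\tau(b,|\bar x|)&\text{if }\bar x[\tau]>0,\\ +\infty&\text{otherwise,}\end{cases}
\qquad
\join(g)[\tau]=u_\tau(b,|\bar x|+1).
\]
Here we set $u_\tau(b,n+1)=0$; this value does not occur in~\eqref{eq:stable}. Call two groups $g,g'$ \emph{compatible} if $\stay(g)\ge\join(g')$ and $\stay(g')\ge\join(g)$. By~\eqref{eq:stable}, a stable assignment amounts to pairwise compatible groups, one for each element of $A^*$, whose vectors sum to $\bar n$.

Write $A^*=\{b_1,\dots,b_{a+1}\}$. Consider pairwise compatible groups $g_j=(b_j,\bar x_j)$, $j\in[i]$, with $\sum_j\bar x_j\le\bar n$. Let $S_i$ be the set of all triples
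\[
(\bar y,\bar\alpha,\bar\beta)=\Bigl(\sum_j\bar x_j,\ \min_j\stay(g_j),\ \max_j\join(g_j)\Bigr)
\]
that arise in this way. A further group $g$ is compatible with all of $g_1,\dots,g_i$ exactly if $\stay(g)\ge\bar\beta$ and $\bar\alpha\ge\join(g)$. Hence $S_0=\{(\bar0,+\infty,-\infty)\}$, and $S_{i+1}$ consists of the triples
\[
\bigl(\bar y+\bar x,\ \min(\bar\alpha,\stay(g)),\ \max(\bar\beta,\join(g))\bigr),
\]
where $(\bar y,\bar\alpha,\bar\beta)\in S_i$ and $g=(b_{i+1},\bar x)$ satisfy these two inequalities and $\bar y+\bar x\le\bar n$. We accept if some triple in $S_{a+1}$ has first entry $\bar n$.

Let $M=\prod_\tau(n_\tau+1)\le(n+1)^t$, and suppose that each $u_\tau$ takes at most $\rho$ values. Then $|S_i|\le M(\rho+1)^{2t}$, so the time is $\bigoh(t\,a\,M^2(\rho+1)^{2t})$. Finally, $\rho\le an+1$ for \Gasp\ and $\rho\le3$ for \sGasp.
\end{proof}

\section{Result 4: Lower Bound for \Gasp}\label{sec:r4}

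\begin{THE}\label{thm:gasp}
\Gasp\ is \Wone-hard for the parameter $t+a$.
\end{THE}

Take $(G,k)$ as in Section~\ref{sec:torus} and let $H=2k^2+2$. We encode a pair $p\in[q-1]_0^2$ by the size
\[
\sigma(p)=H+2\,(1+p[1]+q\,p[2]).
\]
These sizes are distinct and even, and $H<\sigma(p)\le H+2q^2$. The instance $I$ has the cells as its activities, and it has the following agents.
\begin{itemize}
\item The loner and the stalker, with $B=C$.
\item For each $c\in C$ and $h\in\{1,2\}$, a \emph{guard} $g_{c,h}$. For every $p\in[q-1]_0^2$, it has utility $1+p[h]$ both for $(c,\sigma(p))$ and for $(c+\delta_h,\sigma(p)+1)$.
\item $k^2(H+2q^2)$ \emph{fillers}. They have utility $1$ for each $(c,\sigma(p))$ with $c\in C$ and $p\in D_c$.
\end{itemize}
Exactly $H$ agents are not fillers; we call them \emph{special}.

\begin{LEM}\label{lem:guards}
\textup{(i)} If there is a tiling, then $I$ has a stable assignment with a guard in every activity.\\
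\textup{(ii)} If $I$ has an individually rational assignment in which no special agent has a deviation, then there is a tiling.
\end{LEM}
\begin{proof}
(i) Given a tiling $(p_c)$, send $g_{c,1}$, $g_{c,2}$ and $\sigma(p_c)-2$ fillers to each cell $c$, and leave the rest unassigned. This is individually rational. Joining an activity produces an odd size larger than $H$. Such a size is accepted only by guards, and by $g_{c,h}$ only at $c+\delta_h$. There it would get $1+p_{c+\delta_h}[h]=1+p_c[h]$, which it already has. So nobody has a deviation.

(ii) By Lemma~\ref{lem:pair}, every activity $c$ is nonempty and contains only guards and fillers. These accept only sizes above $H$, so $c$ contains a filler. Therefore $c$ has size $\sigma(p_c)$ for some $p_c\in D_c$. As all sizes are even, $g_{c,h}$ is at $c$ or unassigned, and its utility is at most $1+p_c[h]$. Moving to $c+\delta_h$ would give it $1+p_{c+\delta_h}[h]$. Hence
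\[
p_c[h]\ \ge\ p_{c+\delta_h}[h]\ \ge\ \dots\ \ge\ p_{c+k\delta_h}[h]=p_c[h],
\]
and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gasp}]
The instance $I$ has $k^2$ activities and at most $H+1$ types. By Lemmas~\ref{lem:tiling} and~\ref{lem:guards}, it has a stable assignment if and only if $G$ has a clique of size $k$.
\end{proof}

\section{Result 5: Lower Bound for \gGasp}\label{sec:r5}

\begin{THE}
\gGasp\ is \Wone-hard for the sum of $t$, $a$ and the vertex cover number of the network.
\end{THE}
\begin{proof}
Take the instance $I$ above and link each special agent to all other agents. The $H$ special agents form a vertex cover. In the assignment of Lemma~\ref{lem:guards}(i), every activity contains a guard and is thus connected. This assignment remains stable, since a network only removes deviations. Conversely, the network removes no deviation of a special agent, so Lemma~\ref{lem:guards}(ii) applies to every solution of the \gGasp\ instance. Lemma~\ref{lem:tiling} completes the proof.
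\end{proof}

\section{Conclusion}

The classification of~\cite{GOR} follows from two recurrences and two encodings of a tiling. Both algorithms also return a stable assignment, by tracing back through their tables.

The one further theorem of~\cite{GOR}, that \sGasp\ is fixed-parameter tractable for the parameter $n$, needs no separate argument. In the proof of Theorem~\ref{thm:xp} we have $M\le2^n$ and $t\le n$, so that algorithm solves \sGasp\ in time $2^{\bigoh(n)}\cdot a$.

Our reductions produce $\Theta(k^2)$ types. It would be interesting to know whether equally short reductions can show that the exponent $\bigoh(t)$ in Theorem~\ref{thm:xp} is optimal under the Exponential Time Hypothesis.

\end{document}
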